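# A Short Analysis of Auctions for Market Equilibrium with Weak Gross Substitute Demands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Husić, and Végh showed that an auction finds an approximate equilibrium of any exchange market with weak gross substitutes (WGS) demands, given a price update oracle. We give a simpler proof that also yields a stronger bound. In our auction, all agents bid simultaneously and no payments are recorded. The analysis consists of two short lemmas and uses one potential function for the entire run. With $m$ goods, the number of rounds is $O(\frac1{\epsilon^2}+\frac m\epsilon\log\frac1\epsilon)$, regardless of the equilibrium prices. The same argument applies to the original sequential auction.

## 1 Introduction

In an exchange market, agents sell their endowments and spend the proceeds on the bundles they like best. Prices at which supply meets demand exist under mild conditions [3]. Simple price adjustments converge to them under a stronger condition, *weak gross substitutability (WGS)*: making some goods more expensive does not reduce the demand for the others [2, 6].

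*Auction algorithms* are price adjustment processes in which prices only rise and goods move to those who offer more. Garg and Kapoor [10] gave such an algorithm for linear utilities, and it was extended to separable [12] and uniformly separable [11] WGS utilities. Garg, Husić, and Végh [9] settled the general WGS case. Their main theorem [9, Theorem 3.2] states that an auction finds a $4\epsilon$-approximate equilibrium for $n$ agents and $m$ goods in time

$$O\left(\frac{nmT_F}{\epsilon^2}\log\frac{p_{\max}}{p_{\min}}\right).\tag{1}$$

Here $T_F$ is the cost of one call to a price update oracle, and $p_{\max}/p_{\min}$ bounds the ratio of prices in an approximate equilibrium. Since this ratio may equal 1, the logarithm is understood to be at least 1.

Their proof, the only one we know of, has five lemmas. It follows each agent's unspent money, amortizes the transfers of goods between agents, and restarts its progress measure at every price increase. The price ratio must be bounded separately, for example by adding a dummy agent [9, Appendix B].

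### 1.1 Our contributions

Under the same assumptions and with the same oracle, we obtain an auction with running time

$$O\left(nT_F\left(\frac1{\epsilon^2}+\frac m\epsilon\log\frac1\epsilon\right)\right)$$

(Theorem 3.1). This is $O(nmT_F/\epsilon^2)$, so it implies (1) for every value of $p_{\max}/p_{\min}$. Three observations shorten the proof.

- **Goods can be reallocated from scratch in each round.** All agents bid at once, and those offering the higher price are served first. This removes the surpluses, the outbidding procedure, and its amortized analysis.
- **One potential suffices.** We value every unit of every good at the price it currently fetches. The total is unaffected when a market price is raised, so the analysis never restarts.
- **The value of the unsold goods never increases.** Comparing each round with the last one then shows that only $O(1/\epsilon^2)$ rounds *in total* fail to raise a price. The same fact bounds the prices, so no dummy agent is needed.

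We also prove (1), in a stronger form, for the particular algorithm of [9] (Theorem A.1). For demands of bounded elasticity, we give a direct proof of a strengthening of [9, Theorem 3.3] (Theorem 4.1). No result of [9] is used in the proofs. We do not revisit its results on spending-restricted equilibria and Nash social welfare.

### 1.2 Further related work

**Auctions for divisible goods.** Two price levels per good and the division into rounds go back to [10]. Individual prices, the oracle, and invariant (a) below, together with the WGS argument that preserves it, are from [9]. Our inequality (2) is the counterpart of the spending estimate in [9, Claim 3.7]. An auction for graphical economies with resale appears in [1].

**Ascending prices.** Devanur and Vazirani [7] gave a strongly polynomial approximation scheme for linear exchange markets. The idea that the imbalance stays bounded while the total value of the goods grows comes from their work. Bei, Garg, and Hoefer [5] use a non-increasing imbalance for WGS demands.

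**Simultaneous bidding.** Rounds of simultaneous offers are familiar for indivisible goods [13]. For bipartite matching, such auctions were studied by Dobzinski, Nisan, and Oren [8] and by Assadi, Liu, and Tarjan [4]. The latter obtain $O(1/\epsilon^2)$ rounds by a potential argument related in spirit to ours.

**Organization.** Section 2 fixes the model, and Section 3 contains the auction and the complete proof of the main theorem. Section 4 treats bounded elasticities, and Appendix A treats the sequential auction. Numbered references to [9] follow its arXiv version.

## 2 The exchange market and demand systems

We work in the model of [9] and count arithmetic operations at unit cost. There are agents $i\in[n]$ and divisible goods $j\in[m]$. Agent $i$ is endowed with $e^{(i)}\in\mathbb R^m_+$. For any family of bundles, dropping the superscript denotes the sum over all agents. Thus $e=\sum_i e^{(i)}$ is the supply, and we assume $e_j>0$ for all $j$.

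At prices $p$, agent $i$ has budget $b_i=\langle p,e^{(i)}\rangle$. Its *demand system* specifies a nonempty set $D_i(q,b)\subseteq\mathbb R^m_+$ of optimal bundles for all positive prices $q$ and budgets $b\ge0$. Two assumptions are in force throughout.

**Assumption 1 (Non-satiation).** If $x\in D_i(q,b)$, then $\langle q,x\rangle=b$.

**Assumption 2 (WGS).** If $x\in D_i(q,b)$, $q'\ge q$, and $b'\ge b$, then some $x'\in D_i(q',b')$ has $x'_j\ge x_j$ for all $j$ with $q'_j=q_j$.

Scale invariance, which is also assumed in [9], will not be needed. Given prices $p$ and bundles $c^{(i)}$, we write

$$P=\langle p,e\rangle=\sum_i b_i\qquad\text{and}\qquad U=\langle p,e-c\rangle$$

for the value of all goods and the value of the unsold goods.

**Definition 2.1 (Approximate market equilibrium [9]).** Prices $p$ and bundles $c^{(i)}\in\mathbb R^m_+$ are a *$\delta$-approximate equilibrium* if

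1. for each $i$, we have $c^{(i)}\le z^{(i)}$ for some $z^{(i)}\in D_i(p^{(i)},b_i)$ and some $p\le p^{(i)}\le(1+\delta)p$;
2. $c\le e$;
3. $U\le\delta P$.

## 3 The auction algorithm

Fix $0<\epsilon<1/4$. The auction keeps *market prices* $p$, which start at *opening prices* $\bar p$ and never fall. Each agent $i$ has *individual prices* $p^{(i)}$ and holds a bundle $c^{(i)}$. The following invariants will hold between rounds.

**(a)** For every $i$, we have $p\le p^{(i)}\le(1+\epsilon)p$, and $c^{(i)}\le z^{(i)}$ for some $z^{(i)}\in D_i(p^{(i)},b_i)$.

**(b)** We have $c\le e$, and $p_j=\bar p_j$ whenever $c_j<e_j$.

Call agent $i$ *high on $j$* if $p^{(i)}_j=(1+\epsilon)p_j$, and *low on $j$* otherwise. Let $h_j$ be the total amount of good $j$ held by the agents that are high on it.

The demands are accessed through the oracle of [9]. As there, it is called only on inputs satisfying (a), and its running time is bounded by $T_F=\Omega(m)$.

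> **Subroutine FindNewPrices**
>
> *Input:* $i$, $p$, $p^{(i)}$, $b_i$, $c^{(i)}$.
>
> *Output:* prices $\tilde p$ and a bundle $y^{(i)}$ such that
>
> **(A)** $y^{(i)}\in D_i(\tilde p,b_i)$ and $y^{(i)}\ge c^{(i)}$;
>
> **(B)** $p^{(i)}\le\tilde p\le(1+\epsilon)p$, and $y^{(i)}_j\le(1+\epsilon)c^{(i)}_j$ whenever $\tilde p_j<(1+\epsilon)p_j$.

**Theorem 3.1.** *Algorithm 1 returns a $3\epsilon$-approximate, and hence $4\epsilon$-approximate, equilibrium after at most*

$$1+\frac2{\epsilon^2}+m\log_{1+\epsilon}\frac1{3\epsilon}$$

*rounds. Its running time is $O\big(nT_F(\frac1{\epsilon^2}+\frac m\epsilon\log\frac1\epsilon)\big)$, and in particular $O(nmT_F/\epsilon^2)$.*

### 3.1 Description of the algorithm

> **Algorithm 1: Simultaneous auction**
>
> Let $\bar p_j=1/e_j$. Set $p\leftarrow\bar p$, and set $p^{(i)}\leftarrow\bar p$ and $c^{(i)}\leftarrow0$ for all $i$.
>
> While $U>3\epsilon P$, perform the following round.
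>
> 1. **Bid.** Every agent $i$ obtains $(\tilde p,y^{(i)})$ from FindNewPrices and sets $p^{(i)}\leftarrow\tilde p$.
> 2. **Allocate.** For each good $j$, distribute the entire supply $e_j$ afresh. Visit the agents one by one, those high on $j$ first, and set $c^{(i)}_j$ to the minimum of $y^{(i)}_j$ and the amount still available.
> 3. **Raise.** For each good $j$ with $h_j=e_j$, set $p_j\leftarrow(1+\epsilon)p_j$ and then $p^{(i)}_j\leftarrow p_j$ for all $i$.
>
> Return $p$ and the bundles $c^{(i)}$.

The quantities $b_i$, $h$, $P$, and $U$ are computed from their definitions when needed. A round therefore takes $n$ oracle calls and $O(nm)$ further operations, which is $O(nT_F)$ time. We call a round *quiet* if it raises no market price.

### 3.2 Analysis

Lemma 3.2 establishes the invariants and the monotonicity of $U$. Lemma 3.3 shows that quiet rounds increase the potential

$$\Phi=\langle p,\,e+\epsilon h\rangle .$$

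This is the value of the supply when the units held by high agents are counted at the higher price. Since $0\le h\le e$, we have $0\le\Phi\le(1+\epsilon)P$.

**Lemma 3.2.** *Invariants (a) and (b) hold between rounds. Moreover, $U$ never increases, and $U\le\langle\bar p,e\rangle$.*

*Proof.* Both invariants hold initially. Suppose they hold at the start of a round.

Allocate replaces $c_j$ by $\min\{e_j,y_j\}$, which is at least $c_j$ by (A). Hence a sold-out good stays sold out. Only sold-out goods have their prices raised, so (b) is preserved. By (b), $U=\langle\bar p,e-c\rangle$, and the claims on $U$ follow because $c$ never decreases.

After Allocate, (a) holds with $z^{(i)}=y^{(i)}$. Raise preserves $p\le p^{(i)}\le(1+\epsilon)p$ and lowers no budget or individual price. It changes $p^{(i)}_j$ only if $i$ is low on $j$ and $h_j=e_j$, in which case $c^{(i)}_j=0$. By WGS, some optimal bundle for the new individual prices and budget is at least $y^{(i)}$ on all the remaining goods. This bundle is therefore at least $c^{(i)}$. ∎

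**Lemma 3.3.** *No round decreases $\Phi$. A quiet round that starts with values $U$ and $P$ increases $\Phi$ by at least $\epsilon(U-2\epsilon P)$.*

*Proof.* Raise leaves $\Phi$ unchanged: after raising $p_j$ nobody is high on $j$, so the term $p_j(e_j+\epsilon e_j)$ becomes $(1+\epsilon)p_je_j$.

Let $p$, $b_i$, $c^{(i)}$, and $h$ denote the values at the start of the round, and let $h'$ be the value of $h$ after Allocate. Define the additional demand at the higher price by

$$d^{(i)}_j=\begin{cases}y^{(i)}_j-c^{(i)}_j&\text{if $i$ is high on $j$ after Bid,}\\0&\text{otherwise.}\end{cases}$$

By (A), $d^{(i)}\ge0$. By (B), high agents remain high during Bid. The agents high on $j$ thus request at least $h_j+d_j$ in total. They are served first, so

$$h'_j\ge\min\{e_j,\;h_j+d_j\}\ge h_j .$$

Hence $\Phi$ does not decrease. In a quiet round, $h'_j<e_j$ for all $j$. Then $h'\ge h+d$, and $\Phi$ increases by at least $\epsilon\langle p,d\rangle$.

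It remains to bound $\langle p,d\rangle$. Condition (B) gives $y^{(i)}\le(1+\epsilon)c^{(i)}+d^{(i)}$, and non-satiation gives $b_i=\langle\tilde p,y^{(i)}\rangle\le(1+\epsilon)\langle p,y^{(i)}\rangle$. Since $1-\epsilon\le1/(1+\epsilon)$, we obtain

$$(1-\epsilon)b_i\le(1+\epsilon)\langle p,c^{(i)}\rangle+\langle p,d^{(i)}\rangle.\tag{2}$$

Summing over the agents yields

$$\langle p,d\rangle\ge(1-\epsilon)P-(1+\epsilon)(P-U)\ge U-2\epsilon P.\qquad∎$$

*Proof of Theorem 3.1.* If the algorithm stops, then (a), (b), and the stopping rule give the three conditions of Definition 2.1 with $\delta=3\epsilon$.

Suppose that round $T$ is executed, and let $U_T$ and $P_T$ be the values at its start. By the loop condition and Lemma 3.2,

$$3\epsilon P_T<U_T\le\langle\bar p,e\rangle=m .$$

Every earlier round starts with $U\ge U_T$ and $P\le P_T$. By Lemma 3.3, each earlier quiet round increases $\Phi$ by at least $\epsilon(U_T-2\epsilon P_T)>\epsilon^2P_T$. At the start of round $T$ we have $\Phi\le2P_T$, so there are at most $2/\epsilon^2$ such rounds.

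Every other earlier round raises a price. Let $K$ be the number of price increases before round $T$, summed over all goods. Each $p_je_j$ starts at 1, so the AM–GM inequality gives, at the start of round $T$,

$$(1+\epsilon)^K=\prod_j p_je_j\le\left(\frac{P_T}m\right)^m<\left(\frac1{3\epsilon}\right)^m.$$

Hence $T\le1+2/\epsilon^2+K$ satisfies the claimed bound. Each round takes $O(nT_F)$ time, which completes the proof. ∎

## 4 Demand systems with bounded elasticities

Following [9], $D_i$ has *elasticity at least $-f$* if, for every $x\in D_i(q,b)$, multiplying a single price $q_j$ by any $\mu\ge1$ admits an optimal bundle $x'$ with $x'_j\ge x_j/\mu^f$ and $x'_k\ge x_k$ for $k\ne j$. Non-satiation forces $f\ge1$.

A *demand oracle*, running in time $T_D=\Omega(m)$, supplies optimal bundles. We assume that it returns the bundles promised by this definition and by Assumption 2. The argument in [9] uses the same convention, and it is automatic when optimal bundles are unique.

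In this setting, [9, Theorem 3.3] finds an $\epsilon$-approximate equilibrium in time $O\big(\frac{nm^2fT_D}{\epsilon^2}\log\frac{p_{\max}}{p_{\min}}\big)$. An ascending tâtonnement, analyzed by the count of price increases above, does better.

**Theorem 4.1.** *If all elasticities are at least $-f$, then an $\epsilon$-approximate equilibrium can be found in time $O\big(\frac{nmfT_D}\epsilon\log\frac1\epsilon\big)$.*

*Proof.* Start with $p_j=1/e_j$ and maintain bundles $x^{(i)}\in D_i(p,b_i)$. Obtain $c^{(i)}\le x^{(i)}$ by rationing the overdemanded goods, so that $c_j=\min\{x_j,e_j\}$. If $U\le\epsilon P$, stop. Definition 2.1 then holds with $p^{(i)}=p$.

Otherwise, non-satiation gives $\langle p,x\rangle=P$, and so $\langle p,x-c\rangle=U>\epsilon\langle p,e\rangle$. Hence some good has $x_j>(1+\epsilon)e_j$. Multiply $p_j$ by $(1+\epsilon)^{1/f}$, and update every $x^{(i)}$, first for the new price and then for the new budget. This takes $O(nT_D)$ time. Afterwards $x_j\ge e_j$, and no other demand has decreased.

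Thus goods with $c_j<e_j$ are still at their opening prices, and $U\le m$ throughout. If the algorithm has not stopped after $K$ price increases, then $P<m/\epsilon$, and

$$(1+\epsilon)^{K/f}=\prod_jp_je_j\le(P/m)^m<\epsilon^{-m}.$$

Therefore $K<fm\log_{1+\epsilon}(1/\epsilon)$. ∎

## Appendix A. Running time of the sequential auction

In our notation, the auction of [9] is as follows. It opens with $\bar p=(1,\dots,1)$ and keeps the surpluses

$$s_i=b_i-\langle p,c^{(i)}\rangle-\epsilon\sum_{j:\ i\text{ is high on }j}p_jc^{(i)}_j .$$

While $\sum_is_i>3\epsilon P$, it visits the agents cyclically and skips those without positive surplus. In its *step*, agent $i$ bids as in Algorithm 1. For each good $j$ on which it is now high, it takes $\min\{y^{(i)}_j-c^{(i)}_j,\;e_j-h_j\}$ more units, first from the unsold stock and then from low agents. Goods with $h_j=e_j$ have their prices raised as in Raise.

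**Theorem A.1.** *This auction returns a $4\epsilon$-approximate equilibrium in time*

$$O\left(nT_F\left(\frac1{\epsilon^2}+m+\frac m\epsilon\log\frac{p_{\max}}{p_{\min}}\right)\right),$$

*where $p_{\max}$ and $p_{\min}$ are the largest and smallest prices returned.*

The ratio has the same meaning here as in the proof of (1) in [9].

*Proof.* In a step, no sold amount decreases and nothing is taken from a high agent. The bidder ends with at most $y^{(i)}$, and the other holdings can only shrink. The proofs of Lemma 3.2 and of the monotonicity of $\Phi$ therefore apply to each step. Since $\sum_is_i=U-\epsilon\langle p,h\rangle$, every step starts with $U>3\epsilon P$, and the output has $U\le4\epsilon P$.

Let a round be one pass over the agents. In a complete quiet round, let $c^{(i)}$ be the initial holding of agent $i$, and let $d^{(i)}$ be the amounts it takes. Then $h$ grows by at least $d$, and $i$ holds at most $c^{(i)}$ when its turn comes.

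- If $i$ bids, its requests on high goods are met in full, since otherwise a price would rise. Thus $y^{(i)}\le(1+\epsilon)c^{(i)}+d^{(i)}$, and (2) follows as before.
- If $i$ is skipped, then $b_i\le(1+\epsilon)\langle p,c^{(i)}\rangle$, which also implies (2).

Hence Lemma 3.3 holds. As in Theorem 3.1, there are at most $1+2/\epsilon^2+K$ rounds, where $K$ is the total number of price increases. This number is finite because every step starts with $P<\langle\bar p,e\rangle/(3\epsilon)$. Before the last step we have $U>0$, so some price is still 1 by (b). Consequently $p_{\min}\le1+\epsilon$, and $K\le m\big(1+\log_{1+\epsilon}(p_{\max}/p_{\min})\big)$.

Finally, keep a list of the low holders of each good. Every transfer from a low holder either completes one of the at most $nm$ purchases of the round or empties a holding. A holding is refilled only in its owner's step, so it is emptied at most twice per round. Thus a round costs $O(nT_F)$, plus $O(n)$ for each price increase. ∎
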